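\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\SF}{\mathrm{SF}}
\newcommand{\LUD}{\mathrm{LUD}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Separation of Camera Locations from Corrupted Directions]
{Cluster Coherence and Separation of\\ Camera Locations from Corrupted Directions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A collection of photographs reveals in which direction one camera lies from another, but not how far away it is, and some of the estimated directions are entirely wrong. Two convex programs, ShapeFit and LUD, are standard tools for computing the camera locations from such data. Their guarantees in three dimensions have so far required polynomially many observations per camera, of which only a vanishing fraction may be corrupted.

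We show that $O(\log n)$ observations for each of $n$ cameras suffice, on every good expander graph. For bounded scenes both programs then tolerate a constant fraction of adversarial corruptions at each camera. For Gaussian locations in $\RR^3$ and degrees $\gg\log n$ we determine the critical fraction exactly: it is asymptotic to $\sqrt{\pi/(8\log n)}$ for ShapeFit and to $\sqrt{\pi/(4\log n)}$ for LUD. One majority vote after LUD restores a constant fraction. On expanders of bounded degree, LUD locates almost all cameras exactly, however a small constant fraction of the observations is corrupted. The proofs combine weighted degree bounds, expressed as {\em cluster coherence}, with an $\ell_1$ rigidity inequality.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

To reconstruct a building from photographs, one has to find out where the photographs were taken. Once the orientations of the cameras are known, two overlapping images determine the direction from one camera to the other. Repeated structures, such as identical windows, cause false matches, and so some directions are wrong in a systematic way. The task is to separate the data into a part explained by a configuration of points and a sparse, arbitrary remainder.

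Two convex programs for this task are least unsquared deviations (LUD), due to \"Ozye\c{s}il and Singer \cite{OS}, and ShapeFit, due to Hand, Lee, and Voroninski \cite{HLV}. The benchmark model of \cite{HLV} has $n$ Gaussian locations in $\RR^3$. Each pair is observed with probability $p$, and an adversary corrupts at most $\beta np$ observations at each camera. Exact recovery by ShapeFit was proved in \cite{HLV} for $p\gtrsim n^{-1/5}\log^{3/5}n$ and $\beta\lesssim p^4/\log^3n$. Lerman, Shi, and Zhang \cite{LSZ} treated LUD and reached
\[
p\gtrsim n^{-1/3}\log^{1/3}n,\qquad \beta\lesssim p^{4/3}/\log^{9/2}n .
\]
To our knowledge these are the best guarantees for the convex programs. Nonconvex methods which test the consistency of triangles \cite{SL,LSL} improve on them, but need a typical edge to lie in a triangle, and hence $p\gtrsim n^{-1/2}$. The graph, however, is connected already for $p$ of order $(\log n)/n$. It has remained open how many observations the convex programs need and how much corruption they tolerate. We answer both questions.

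Our argument has a parallel in Kutyniok's analysis \cite{Kut} of the separation of cartoon and texture, which builds on work with Donoho \cite{DK}. There the success of $\ell_1$ minimization is governed by the total interaction of one element of a system with a whole cluster of elements of another, and the clusters are chosen according to the geometry. We express our weighted degree bounds in these terms, using the system of cameras and the system of observations. Our cluster consists of the corrupted edges, the very short edges, and the edges leading to a few exceptional cameras. The systems in \cite{Kut} are tight frames and ours are not. The substitute for tightness is an $\ell_1$ rigidity inequality, whose proof needs no triangles in the graph.

\subsection{Model of Locations}

Fix $d\ge2$ and put $V=\{1,\dots,n\}$. The locations $x_1,\dots,x_n\in\RR^d$ are independent, with a density $\varphi$ such that, for some $K$,
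\begin{equation}\label{eq:density}
\varphi(y)\ge 1/K\quad(|y|\le1),\qquad \varphi(y)\le Ke^{-|y|^2/K}\quad(y\in\RR^d).
\end{equation}
This covers the standard Gaussian and, after a translation and dilation, the uniform distribution on any convex body. Almost surely no three locations are collinear. We write
\[
w_i=\frac1{1+|x_i|},\qquad R=1+\max_i|x_i|,\qquad V_\rho=\{i:|x_i|\le\rho\}.
\]

\subsection{Model of the View Graph}

The observed pairs form a graph $G=(V,E)$, chosen independently of the locations. We call $G$ a {\em $(D,\sigma)$-expander} if all degrees lie in $[(1-\sigma)D,(1+\sigma)D]$ and the adjacency matrix differs from the matrix with constant entries $D/n$ by at most $\sigma D$ in operator norm. The number $e(X,Y)$ of adjacent pairs in $X\times Y$ then satisfies
\begin{equation}\label{eq:mixing}
e(X,Y)\le \tfrac Dn|X||Y|+\sigma D\sqrt{|X||Y|}.
\end{equation}
We write $E(W)$ for the edges inside $W\subseteq V$, $\partial W$ for the edges with exactly one end in $W$, and $\deg_S(i)$ for the degree of $i$ in $S\subseteq E$.

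{\em With high probability} (w.h.p.) means with probability tending to $1$ as $n\to\infty$. If $\psi$ is symmetric and $\EE\psi(x_1,x_2)^2<\infty$, then w.h.p.
\begin{equation}\label{eq:lln}
\sum_{ij\in E}\psi(x_i,x_j)=|E|\,\EE\psi(x_1,x_2)+o(nD),
\end{equation}
because disjoint edges are independent and the variance is $O(nD^2)$.

\subsection{Model of Corrupted Directions}

For a configuration $t=(t_i)_{i\in V}$ put $t_{ij}=t_i-t_j$. Let $Q_y$ be the orthogonal projection onto $y^\perp$, and let
\[
u_{ij}=x_{ij}/|x_{ij}|,\qquad P_{ij}=Q_{u_{ij}} .
\]
We observe unit vectors $v_{ij}=-v_{ji}$ for $ij\in E$. Outside an unknown set $B\subseteq E$ we have $v_{ij}=u_{ij}$. The set $B$ and the vectors on it, together called a {\em corruption}, are chosen by an adversary who knows $G$ and $x$. Put $b_i=\deg_B(i)$ and $b=\max_ib_i$.

\subsection{Separation via $\ell_1$ Minimization}

Over configurations with $\sum_it_i=0$, ShapeFit minimizes
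\[
F_\SF(t)=\sum_{ij\in E}|Q_{v_{ij}}t_{ij}|\quad\text{subject to}\quad L(t)=\sum_{ij\in E}\ip{t_{ij}}{v_{ij}}=1,
\]
and LUD minimizes
\[
F_\LUD(t)=\sum_{ij\in E}\ \min_{\alpha\ge1}|t_{ij}-\alpha v_{ij}|.
\]
The last minimum is attained, since it is the minimum of a norm over a polyhedron. All three functions are translation invariant, so we ignore the centering. A program {\em recovers the locations} if its minimizers have the form $t_i=\lambda x_i+z$ with $\lambda>0$ and $z\in\RR^d$. We abbreviate this by $t=\lambda x+z$.

We also consider a simple correction of the output $t$. A {\em vote} replaces each $t_i$ by the point which lies on more than half of the lines $t_j+\RR v_{ij}$, $j\sim i$, provided there is exactly one such point. It is found by intersecting the lines in pairs.

The cluster coherence of \cite{DK,Kut} is $\max_j\sum_{i\in S}|\ip{\phi_i}{\psi_j}|$, for two systems $(\phi_i)$, $(\psi_j)$ and a cluster $S$. We take the standard basis of $\RR^E$ as the first system. The second consists of the signed incidence vectors of the cameras, the $i$th divided by $Dw_i$. This gives the following quantity.

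\begin{definition}
The {\em cluster coherence} of $S\subseteq E$ with $W\subseteq V$ is
\[
\mu_c(S;W)=\max_{i\in W}\frac{\deg_S(i)}{Dw_i}.
\]
\end{definition}

If $h$ vanishes outside $W$, or if $S\subseteq E(W)$, then
\begin{equation}\label{eq:coh}
\sum_{ij\in S}|h_{ij}|\le\mu_c(S;W)\,D\sum_{i\in W}w_i|h_i| .
\end{equation}
The cost of a perturbation $h$ on uncorrupted edges is measured by
\[
N_S(h)=\sum_{ij\in S}|P_{ij}h_{ij}| .
\]
The next statement is the counterpart of the separation estimate of \cite{DK}, which holds for cluster coherence below $1/2$.

\begin{proposition}\label{prop:sep}
Let $h$ vanish outside $W$ and satisfy $D\sum_{i\in W}w_i|h_i|\le C_0N_{E(W)}(h)$. Let $F(t)=\sum_{ij\in E}f_{ij}(t_{ij})$ with $1$-Lipschitz functions $f_{ij}$. Suppose that $S\supseteq\partial W$ and that a configuration $t^\circ$ satisfies
\[
f_{ij}(t^\circ_{ij})=0,\qquad f_{ij}(t^\circ_{ij}+y)\ge|P_{ij}y|\qquad(ij\in E(W)\setminus S,\ y\in\RR^d).
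\]
Then $F(t^\circ+h)-F(t^\circ)\ge\bigl(1-2C_0\,\mu_c(S;W)\bigr)N_{E(W)}(h)$.
\end{proposition}

\subsection{Asymptotic Separation Results}

In each result the event of high probability depends only on the locations and the graph. On this event the conclusion holds for all corruptions at once.

\begin{theorem}\label{thm:main}
There are $c,C,\sigma>0$, depending only on $d$ and $K$, such that the following holds w.h.p.\ if $G$ is a $(D,\sigma)$-expander with $D\ge C\log n$.
\begin{enumerate}
\item[(i)] If $b\le cD/R$, then ShapeFit recovers the locations.
\item[(ii)] If $b_i\le cD/(1+|x_i|)$ for all $i$, then LUD recovers the locations.
\item[(iii)] If $b\le cD$, then LUD followed by one vote recovers the locations.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:ER}
Let $G$ be the random graph $G(n,p)$ with $p\ge C(\log n)/n$, where $C$ is large and $c$ is small in terms of $\varphi$. Then w.h.p.\ LUD followed by one vote recovers the locations whenever $b\le cnp$. ShapeFit and LUD alone do so whenever $b\le cnp/\sqrt{\log n}$, and whenever $b\le cnp$ if $\varphi$ has bounded support.
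\end{corollary}

The orders $(\log n)/n$ and $np$ cannot be improved by any method. For $p\le(\log n)/(2n)$ some camera is w.h.p.\ isolated, and an adversary who controls half of the edges of a camera can make a second location equally consistent with the data. The factor $\sqrt{\log n}$ is necessary for the two programs, and we can identify the constant.

\begin{theorem}\label{thm:sharp}
Let the locations be standard Gaussian, and let $G$ be a $(D,\sigma)$-expander with $D/\log n\to\infty$ and $\sigma\to0$. Let $m$ be the expected length of a standard Gaussian vector in $\RR^{d-1}$, and put
\[
\beta_\LUD=\frac{m}{\sqrt{2\log n}},\qquad \beta_\SF=\frac{m}{2\sqrt{\log n}} .
\]
Fix $\eps\in(0,1)$ and one of the two programs, and let $\beta$ be the corresponding number. Then w.h.p.
\begin{enumerate}
\item[(i)] the program recovers the locations whenever $b\le(1-\eps)\beta D$;
\item[(ii)] there is a corruption with $b\le(1+\eps)\beta D$ for which no minimizer has the form $\lambda x+z$ with $\lambda>0$.
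\end{enumerate}
\end{theorem}

This applies to $G(n,p)$ whenever $np/\log n\to\infty$. For $d=3$ we have $m=\sqrt{\pi/2}$, which gives the values in the abstract.

The last result needs only $O(n)$ observations and puts no restriction on how the corruptions are distributed among the cameras.

\begin{theorem}\label{thm:bounded}
For each $\eps>0$ there are $c,C,\sigma>0$, depending only on $\eps,d,K$, such that the following holds w.h.p.\ if $G$ is a $(D,\sigma)$-expander with $D\ge C$. Whenever $|B|\le c|E|$, every minimizer $t$ of LUD satisfies $t_i=\lambda x_i+z$ for at least $(1-\eps)n$ cameras $i$, with some $\lambda>0$ and $z\in\RR^d$.
\end{theorem}

For example, $G$ may be a non-bipartite Ramanujan graph of large fixed degree and girth tending to infinity. All statements of this section are proved in Section \ref{sec:proofs}.

\subsection{Interpretation}

A camera far from the origin sees its neighbors in a narrow cone. Moving it radially by one unit therefore costs only about $m/|x_i|$ on each correct edge. This explains the weight $w_i$. The outermost Gaussian camera is at distance about $\sqrt{2\log n}$, and each corrupted edge can pull it inward with force one. Balancing the two effects gives $\beta_\LUD$.

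ShapeFit has a second weakness. Its normalization pushes all cameras outward, with a force proportional to the total length of the corrupted edges. An adversary maximizes this length by corrupting edges between antipodal cameras, which are on average $\sqrt2$ times as long as typical edges. The outermost camera is then displaced although all its own observations are correct.

\subsection{Extensions}

We indicate what our results do not cover.
\begin{itemize}
\item {\em Constants.} The constants $c$ above are small, and we do not determine the critical fraction for bounded scenes.
\item {\em Other Graphs.} Proposition \ref{prop:rigid} below is deterministic, but it requires expansion. Graphs which join only nearby cameras are not treated.
\item {\em Noise.} Like the exact recovery theorems of \cite{HLV,LSZ}, our theorems assume that the uncorrupted directions are exact.
\end{itemize}

\section{Rigidity}\label{sec:rigid}

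The seminorm $N_E$ vanishes on the configurations $\lambda x+z$. We now show that it controls the distance to them. Placing classes of vertices near the corners of a simplex is an idea from bar-and-joint rigidity \cite{LNPR,KLM}. We use it to obtain an $\ell_1$ estimate for the given locations.

\subsection{Anchors}

Let $a_1,a_2,a_3$ be the corners of an equilateral triangle centered at the origin, with $|a_k|=1/2$. Let $\eta\in(0,1/8]$ be a number depending only on $d$, to be fixed in Lemma \ref{lem:anchor}. By \eqref{eq:density} we can choose sets $\Omega_k$ within distance $\eta$ of $a_k$, all of the same probability $\delta=\delta(d,K)>0$. From now on $\sigma\le\delta/100$.

We call $W\subseteq V$ {\em admissible} if, for $k=1,2,3$, the set $A_k=\{i\in W:x_i\in\Omega_k\}$ has between $0.9\delta n$ and $1.1\delta n$ elements, and every $i\in W$ has between $0.9\delta D$ and $1.1\delta D$ neighbors in $A_k$. Put $A=A_1\cup A_2\cup A_3$. The {\em fit} of a configuration $t$ on $W$ is a pair $(\lambda,z)\in\RR\times\RR^d$ minimizing $\sum_{i\in A}|t_i-\lambda x_i-z|$. Any minimizer may be chosen. Its {\em residual} is $h=t-\lambda x-z$.

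\begin{lemma}\label{lem:anchor}
If $\eta$ is small enough, there is $C=C(d)$ such that for every admissible $W$ every residual satisfies
\[
H:=\sum_{i\in A}|h_i|\le \frac{C}{\delta D}\,N_{E(A)}(h).
\]
\end{lemma}

\begin{proof}
In this proof all constants depend only on $d$, and not on $\eta$. Fix $k\ne l$, and let $E_{kl}$ be the set of edges between $A_k$ and $A_l$. Let $X\subseteq A_k\cup A_l$ contain at most half of this union, so that $|X|\le1.1\delta n$. By \eqref{eq:mixing}, the number of edges of $E_{kl}$ leaving $X$ is at least
\begin{align*}
0.9\delta D|X|-2e(X\cap A_k,X\cap A_l)
&\ge0.9\delta D|X|-\frac{D|X|^2}{2n}-\sigma D|X|\\
&\ge\frac{\delta D}4|X| .
\end{align*}
Integrating over level sets, we obtain for each real function $f$ with median $f_0$ on $A_k\cup A_l$
\begin{equation}\label{eq:poincare}
\frac{\delta D}{4}\sum_{i\in A_k\cup A_l}|f_i-f_0|\le\sum_{ij\in E_{kl}}|f_i-f_j| .
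\end{equation}

Let $Q_{kl}=Q_{a_k-a_l}$. On $E_{kl}$ we have $\|P_{ij}-Q_{kl}\|\le C\eta$, and therefore
\[
\sum_{ij\in E_{kl}}|Q_{kl}h_{ij}|\le N_{E(A)}(h)+C\eta\,\delta DH .
\]
Put $\Theta=N_{E(A)}(h)/(\delta D)+\eta H$. Applying \eqref{eq:poincare} to the coordinates of $Q_{kl}h$ gives a vector $c_{kl}$ with $\sum_{i\in A_k\cup A_l}|Q_{kl}h_i-c_{kl}|\le C\Theta$. Hence the means $\bar h_k$ of $h$ over $A_k$ satisfy
\[
\sum_{i\in A_k}|Q_{kl}(h_i-\bar h_k)|\le C\Theta,\qquad \delta n\,|Q_{kl}(\bar h_k-\bar h_l)|\le C\Theta .
\]
The two sides of the triangle at $a_k$ are not parallel, so the first bound, used for both $l\neq k$, yields $\sum_{i\in A_k}|h_i-\bar h_k|\le C\Theta$.

The only linear relation among $a_1-a_2$, $a_2-a_3$, $a_3-a_1$ is that their sum vanishes. So the kernel of the linear map $(y_1,y_2,y_3)\mapsto(Q_{kl}(y_k-y_l))_{k<l}$ consists of the triples $y_k=\lambda'a_k+z'$. Projecting $(\bar h_1,\bar h_2,\bar h_3)$ orthogonally onto this kernel, we find $\lambda',z'$ with
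\[
\delta n\max_k|\bar h_k-\lambda'a_k-z'|\le C\Theta,\qquad \delta n|\lambda'|\le C\delta n\max_k|\bar h_k|\le CH .
\]
By the minimality of the fit,
\[
H\le\sum_{i\in A}|h_i-\lambda'x_i-z'|\le C\Theta+C\eta\,\delta n|\lambda'|\le C'\Bigl(\frac{N_{E(A)}(h)}{\delta D}+\eta H\Bigr).
\]
We fix $\eta$ with $C'\eta\le1/2$.
\end{proof}

\subsection{General Cameras}

For $y\in\RR^d$ let $\|y\|_i=w_i|y|+|Q_{x_i}y|$. This norm gives little weight to radial motion of a distant camera.

\begin{proposition}\label{prop:rigid}
There is $C_0=C_0(d,K)\ge1$ with the following property. If $W$ is admissible, $h$ is the residual of a fit on $W$, and $A\subseteq W'\subseteq W$, then
\[
D\sum_{i\in W'}\|h_i\|_i\le C_0\,N_{E(W')}(h).
\]
\end{proposition}

\begin{proof}
Let $i\in W'$, let $j_k\in A_k$ be neighbors of $i$ for $k=1,2,3$, and let $|y|=1$. Consider the line $\ell=x_i+\RR y$. Since $|x_{j_k}|\le1$,
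\[
|P_{ij_k}y|=\frac{\dist(x_{j_k},\ell)}{|x_i-x_{j_k}|}\ge w_i\dist(x_{j_k},\ell).
\]
Let $M=\max_k\dist(x_{j_k},\ell)$. The triangle has width $3/4$, so $M\ge3/8-\eta\ge1/4$. Also $M\ge\dist(0,\ell)-1=|x_i||Q_{x_i}y|-1$. Thus
\[
\|y\|_i/w_i\le2+|x_i||Q_{x_i}y|\le3+M\le13M ,
\]
and so $\sum_k|P_{ij_k}y|\ge\|y\|_i/13$. There are at least $0.9\delta D$ disjoint triples $(j_1,j_2,j_3)$. By homogeneity,
\[
\frac{0.9\delta D}{13}\|h_i\|_i\le\sum_{j\in A,\,j\sim i}|P_{ij}h_i|\le\sum_{j\in A,\,j\sim i}\bigl(|P_{ij}h_{ij}|+|h_j|\bigr).
\]
Summed over $i\in W'$, the right side is at most $2N_{E(W')}(h)+2DH$. Lemma \ref{lem:anchor} completes the proof.
\end{proof}

\subsection{Distant Cameras}\label{subsec:far}

In this subsection we assume the hypotheses of Theorem \ref{thm:sharp}. Put $T=\sqrt{2\log n}$ and $e_i=x_i/|x_i|$. Call $i$ {\em near} if $|x_i|\le(\log n)^{1/3}$, and {\em far} if $|x_i|>(\log n)^{5/12}$. Uniformly for far $i$ and near $j$,
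\begin{equation}\label{eq:cone}
|u_{ij}-e_i|=o(1),\qquad |x_{ij}|=(1+o(1))|x_i| .
\end{equation}

\begin{lemma}\label{lem:gauss}
W.h.p.\ the following statements hold, uniformly in $i$ and $y$.
\begin{enumerate}
\item[(a)] $\max_i|x_i|=(1+o(1))T$.
\item[(b)] Each camera has $o(D/T)$ neighbors which are not near.
\item[(c)] If $i$ is far, then $\sum_{j\sim i,\ j\text{ near}}|P_{ij}y|\ge(1-o(1))\,mD|y|/T$.
\item[(d)] The outermost camera $i$ satisfies $\sum_{j\sim i}|P_{ij}e_i|\le(1+o(1))\,mD/T$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is standard. We will repeatedly use that a binomial variable $Y$ satisfies
\begin{equation}\label{eq:binom}
\PP(Y\ge k)\le(e\,\EE Y/k)^k\qquad(k>0).
\end{equation}
For large $n$, a camera fails to be near with probability at most $\exp(-(\log n)^{2/3}/3)$. With $k=D(\log n)^{-7/12}=o(D/T)$, the bound \eqref{eq:binom} is at most $\exp(-D(\log n)^{1/12}/4)$. A union bound proves (b).

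For (c) let $|y|=1$, so that $|P_{ij}y|=|Q_yx_{ij}|/|x_{ij}|$. Fix $\theta>0$. Choose $M$ with $\PP(|x_1|\le M)\ge3/4$ and $\EE|Q_yx_1|1_{|x_1|\le M}\ge m-\theta$, and put
\[
g_{y,a}(\xi)=|Q_y(a-\xi)|\,1_{|\xi|\le M}.
\]
The symmetry of the Gaussian and the inequality $|p-q|+|p+q|\ge2|q|$ give $\EE g_{y,a}(x_1)\ge m-\theta$. For $|a|\le M+2m$ these functions are uniformly bounded and uniformly Lipschitz in $(y,a)$. Apply Hoeffding's inequality on a fixed finite net of parameters, and take a union bound over $i$. Since $D/\log n\to\infty$, w.h.p.\ $\sum_{j\sim i}g_{y,a}(x_j)\ge(m-3\theta)D$ for all $i$ and all such $(y,a)$. Likewise every camera has at least $D/2$ neighbors in $V_M$.

Now take $a=Q_yx_i$. If $|a|>M+2m$, each neighbor $j\in V_M$ has $|Q_yx_{ij}|\ge2m$. In both cases
\[
\sum_{j\sim i,\ j\in V_M}|Q_yx_{ij}|\ge(m-3\theta)D .
\]
As $\theta$ is arbitrary, (c) follows from (a) and \eqref{eq:cone}.

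For (d), condition on $x_i$. The sum $\sum_{j\sim i}|Q_{e_i}x_j|$ has mean $m\deg_E(i)$ and is a $\sqrt{2D}$-Lipschitz function of the neighbors' locations. By Gaussian concentration it is w.h.p.\ at most $(1+o(1))mD$ for all $i$. For near neighbors of the outermost camera use $|P_{ij}e_i|=|Q_{e_i}x_j|/|x_{ij}|$, (a), and \eqref{eq:cone}. For the others use (b).
\end{proof}

\begin{lemma}\label{lem:sharp}
Assume that $V$ is admissible and that the conclusions of Lemma \ref{lem:gauss} hold. Let $h$ be the residual of a fit on $V$, and let $N=N_E(h)$. Then, uniformly in $h$,
\begin{equation}\label{eq:sharp}
\frac DT\sum_{i\text{ not far}}|h_i|=o(N),\qquad \frac{mD}{T}\sum_{i\in V}|h_i|\le(1+o(1))N .
\end{equation}
Moreover, $N_B(h)=o(N)$ uniformly over all $B$ with $b\le mD/T$.
\end{lemma}

\begin{proof}
Proposition \ref{prop:rigid} gives the first estimate, since $(\log n)^{5/12}=o(T)$. By Lemma \ref{lem:gauss}(c) and (b),
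\[
(1-o(1))\frac{mD}T\sum_{i\text{ far}}|h_i|\le\sum_{i\text{ far}}\ \sum_{j\sim i,\ j\text{ near}}\bigl(|P_{ij}h_{ij}|+|h_j|\bigr)\le N+o\Bigl(\frac DT\Bigr)\sum_{j\text{ near}}|h_j| .
\]
Together with the first estimate this proves the second.

Next, $N_B(h)\le\sum_i\sum_{j:ij\in B}|P_{ij}h_i|$. The terms in which $i$ is not far contribute $o(N)$ by \eqref{eq:sharp}. So do the terms in which $j$ is not near, by Lemma \ref{lem:gauss}(b) and \eqref{eq:sharp}. In the remaining terms $|P_{ij}h_i|\le|Q_{x_i}h_i|+o(1)|h_i|$ by \eqref{eq:cone}. Their sum is at most $C_0Nb/D+o(N)=o(N)$.
\end{proof}

\section{Cluster Coherence}\label{sec:coh}

LUD penalizes a correct edge if it is too short at the scale of the solution. As in \cite{LSZ}, we treat such edges like corrupted ones. We must therefore bound their cluster coherence and show that the scale does not collapse.

\subsection{Cluster of Short Edges}

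Let $S_r=\{ij\in E:|x_{ij}|\le r\}$. Given $\kappa,r,\gamma,\rho>0$, call $i$ {\em typical} if
\begin{enumerate}
\item[(T1)] it has between $0.95\delta D$ and $1.05\delta D$ neighbors located in each $\Omega_k$;
\item[(T2)] $\deg_{S_r}(i)\le\kappa Dw_i$;
\item[(T3)] it has at most $\gamma D$ neighbors outside $V_\rho$.
\end{enumerate}

\begin{lemma}\label{lem:typical}
For each $\kappa>0$ there is $r\in(0,1)$ with the following property. Whenever $\PP(|x_1|>\rho)\le\gamma/4$, there are $c_1,C_1>0$, depending only on $\gamma$ and $\delta$, such that w.h.p.\ at most $(C_1e^{-c_1D}+o(1))n$ cameras are not typical. If $D\ge(2/c_1)\log n$, then w.h.p.\ all cameras are typical, and $V$ is admissible.
\end{lemma}

\begin{proof}
By Chernoff's inequality, (T1) and (T3) fail with exponentially small probability in $D$. Given $x_i$, the variable $\deg_{S_r}(i)$ is binomial, with at most $2D$ trials and success probability
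\[
q\le Cr^d\exp\bigl(-(|x_i|-1)_+^2/K\bigr).
\]
For $r$ small enough, $2eq/(\kappa w_i)\le\exp(-3/(\kappa w_i))$ for every value of $x_i$. By \eqref{eq:binom} with $k=\kappa Dw_i$, condition (T2) fails with probability at most $e^{-3D}$.

Thus $i$ is atypical with probability at most $C_1e^{-c_1D}$, where we may take $c_1\le1$. This event is independent of the corresponding event for all but $O(D^2)$ other cameras. The number of atypical cameras therefore has variance $O(nD^2e^{-c_1D})=O(n)$, which proves the first claim. The second follows from a union bound and the law of large numbers for $|A_k|$.
\end{proof}

\begin{lemma}\label{lem:scale}
For each $r\in(0,1)$ there is $\beta_0>0$ such that the following holds w.h.p. Suppose that $|B|\le\beta_0nD$, that $W$ is admissible with $|V_1\setminus W|\le\beta_0n$, and that $\mu_c(B;W\cap V_1)\le1/(2C_0)$. Then the fit $(\lambda,z)$ on $W$ of any minimizer of LUD has $\lambda\ge1/r$.
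\end{lemma}

\begin{proof}
Let $q>0$ be the probability that $|x_1|,|x_2|\le1$ and $|x_{12}|\le r/2$. By \eqref{eq:lln}, w.h.p.\ $E(V_1)$ contains at least $qnD/3$ edges of length at most $r/2$. Put $W_1=W\cap V_1$, which contains $A$. If $\beta_0\le q/36$, at least $qnD/4$ of these edges lie in $E(W_1)\setminus B$.

Let $t=\lambda x+z+h$ be a configuration whose fit has $\lambda<1/r$, and put $N_1=N_{E(W_1)}(h)$. At $\lambda x+z$ each of these edges costs at least $1/2$. Since $\mu_c(E;W_1)\le4$, Proposition \ref{prop:rigid} and \eqref{eq:coh} give
\[
F_\LUD(t)\ge qnD/8-4C_0N_1 .
\]
An uncorrupted edge costs at least $|P_{ij}t_{ij}|=|P_{ij}h_{ij}|$. The same two results therefore also give
\[
F_\LUD(t)\ge N_{E(W_1)\setminus B}(h)\ge N_1/2 .
\]
Hence $F_\LUD(t)\ge c_2nD$, where $c_2=q/(8+64C_0)$.

On the other hand, for $s>0$,
\[
F_\LUD(x/s)\le|S_s|+|B|+s^{-1}\sum_{ij\in B}|x_{ij}| .
\]
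By \eqref{eq:lln} we can fix $s$ so that w.h.p.\ $|S_s|\le c_2nD/2$. By \eqref{eq:lln} and the Cauchy--Schwarz inequality, the last sum is at most $C\sqrt{\beta_0}\,nD$. For small $\beta_0$ we obtain $F_\LUD(x/s)<c_2nD$, so $t$ is not a minimizer.
\end{proof}

\begin{proposition}\label{prop:lud}
Let $r,\beta_0$ be as in Lemma \ref{lem:scale}, and assume that its event occurs. Suppose that $|B|\le\beta_0nD$, that $W$ is admissible with $|V_1\setminus W|\le\beta_0n$, and that
\[
\mu_c(B\cup S_r\cup\partial W;W)<1/(2C_0).
\]
Then every minimizer of LUD agrees on $W$ with some $\lambda x+z$, $\lambda>0$.
\end{proposition}

\begin{proof}
Let $t$ be a minimizer and $(\lambda,z)$ its fit on $W$. Then $\lambda\ge1/r$ by Lemma \ref{lem:scale}. Let $t^\circ$ equal $\lambda x+z$ on $W$ and $t$ elsewhere, and put $h=t-t^\circ$. For $ij\in E(W)\setminus(B\cup S_r)$, the vector $t^\circ_{ij}$ lies on the ray $\{\alpha u_{ij}:\alpha\ge1\}$. The distance to this ray is at least the distance to the line containing it. So Proposition \ref{prop:sep} applies, its first hypothesis being supplied by Proposition \ref{prop:rigid}. Since $F_\LUD(t)\le F_\LUD(t^\circ)$, we get $N_{E(W)}(h)=0$, and hence $h=0$.
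\end{proof}

\subsection{Cluster of Exceptional Cameras}

Proposition \ref{prop:lud} allows us to discard cameras, provided that the remaining ones have few discarded neighbors. This is arranged by a standard pruning argument (cf.\ \cite{AK}).

\begin{lemma}\label{lem:core}
Let $\sigma\le\gamma/4$ and $|X_0|\le\gamma n/4$. There is $X\supseteq X_0$ with $|X|\le2|X_0|$ such that every camera outside $X$ has at most $\gamma D$ neighbors in $X$.
\end{lemma}

\begin{proof}
We may assume $X_0\ne\emptyset$. Starting from $X_0$, add one at a time any camera with more than $\gamma D$ neighbors in the current set. If $|X_0|$ cameras were added, the resulting set $X$ would satisfy $e(X,X)>\gamma D|X|$. But \eqref{eq:mixing} gives $e(X,X)\le(\gamma/2+\gamma/4)D|X|$.
\end{proof}

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Proposition \ref{prop:sep}}

Edges with both ends outside $W$ do not change. Therefore
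\[
F(t^\circ+h)-F(t^\circ)\ge N_{E(W)\setminus S}(h)-\sum_{ij\in S}|h_{ij}|\ge N_{E(W)}(h)-2\sum_{ij\in S}|h_{ij}| ,
\]
and the claim follows from \eqref{eq:coh}. \qed

\subsection{Proof of Theorem \ref{thm:bounded}}\label{subsec:bounded}

Put $\kappa=1/(8C_0)$. Take $r$ from Lemma \ref{lem:typical} and then $\beta_0$ from Lemma \ref{lem:scale}. For $\rho\ge1$ let
\[
\gamma=\min\Bigl\{\frac{\kappa}{1+\rho},\frac\delta{20}\Bigr\},\qquad \zeta=\min\Bigl\{\frac\gamma4,\frac{\beta_0}2,\frac\eps2\Bigr\}.
\]
By \eqref{eq:density} we can fix $\rho$ with $\PP(|x_1|>\rho)\le\zeta/4$. Let $\sigma\le\min\{\gamma/4,\delta/100\}$.

Let $X_0$ consist of the cameras which are atypical, lie outside $V_\rho$, or have $b_i>\gamma D$. For large $C$, w.h.p.\ there are at most $\zeta n/4$ of the first kind and $\zeta n/2$ of the second. For small $c$ there are at most $2|B|/(\gamma D)\le\zeta n/4$ of the third kind, and $|B|\le\beta_0nD$. Take $X$ from Lemma \ref{lem:core} and put $W=V\setminus X$.

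We have $|X|\le2\zeta n\le\min\{\eps,\beta_0,\delta/40\}\,n$. The law of large numbers, (T1), and $\gamma\le\delta/20$ show that $W$ is admissible. Since $W\subseteq V_\rho$, both $B$ and $\partial W$ have cluster coherence at most $\gamma(1+\rho)\le\kappa$ with $W$. By (T2), so does $S_r$. As $3\kappa<1/(2C_0)$, Proposition \ref{prop:lud} applies. \qed

\subsection{Proof of Theorem \ref{thm:main}}

Use the constants of Subsection \ref{subsec:bounded} with $\eps=1$, and take $c\le\min\{\gamma,\beta_0\}$. For large $C$, w.h.p.\ all cameras are typical and $V$ is admissible. In all three parts $|B|\le\beta_0nD$.

{\em Part (ii).} We have $\mu_c(B\cup S_r;V)\le2\kappa$. Apply Proposition \ref{prop:lud} with $W=V$.

{\em Part (iii).} The set $W=V_\rho$ is admissible, and (T2) and (T3) give $\mu_c(B\cup S_r\cup\partial W;W)\le3\kappa$. So the output of LUD equals $\lambda x+z$ on $V_\rho$. For any camera $i$, all but at most $2\gamma D\le D/10$ of its neighbors $j$ satisfy $j\in V_\rho$ and $ij\notin B$. The corresponding lines $t_j+\RR v_{ij}$ pass through $\lambda x_i+z$. They are distinct, because no three locations are collinear. Any other point thus lies on at most $D/10+1$ of the lines of $i$, and the vote returns $\lambda x_i+z$.

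{\em Part (i).} We have
\begin{equation}\label{eq:nu}
F_\SF(x)\le\sum_{ij\in B}|x_{ij}|\le b\sum_i|x_i|,\qquad L(x)\ge\sum_{ij\in E}|x_{ij}|-2b\sum_i|x_i| .
\end{equation}
By \eqref{eq:lln} and the law of large numbers, for small $c$ this gives $L(x)>0$ and $\nu:=F_\SF(x)/L(x)\le C_2b/D$, with $C_2=C_2(d,K)$.

For $ij\in B$ let $g_{ij}=-g_{ji}$ be the unit vector in the direction of $Q_{v_{ij}}x_{ij}$, or zero if this vector vanishes. Then $|Q_{v_{ij}}y|\ge\ip{g_{ij}}y$ for all $y$, with equality for $y=x_{ij}$. Write any configuration as $t=\lambda x+z+h$, using its fit on $V$. Summing over the edges, the terms containing $\lambda$ cancel, and we obtain
\begin{equation}\label{eq:SF}
F_\SF(t)-\nu L(t)\ge N_{E\setminus B}(h)-\sum_i\ip{q_i}{h_i},\qquad q_i=\nu\sum_{j\sim i}v_{ij}-\sum_{j:ij\in B}g_{ij}.
\end{equation}
Here $|q_i|\le(2C_2+1)b$ and $N_B(h)\le b\sum_i|h_i|$. Proposition \ref{prop:rigid} gives $D\sum_i|h_i|\le C_0RN_E(h)$. If $bR/D$ is small, the right side of \eqref{eq:SF} is therefore at least $N_E(h)/2$.

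The feasible configuration $x/L(x)$ has objective value $\nu$. Every feasible $t$ has value at least $\nu+N_E(h)/2$. So minimizers have $h=0$, and the constraint forces $\lambda=1/L(x)>0$. \qed

\subsection{Proof of Corollary \ref{cor:ER}}

By Chernoff's inequality for the degrees and the matrix Bernstein inequality \cite{Tro} for the adjacency matrix, $G(n,p)$ is w.h.p.\ an $(np,\sigma)$-expander with $\sigma=O(\sqrt{\log n/(np)})$ when $np\ge\log n$. By \eqref{eq:density}, w.h.p.\ $R=O(\sqrt{\log n})$, and $R=O(1)$ if $\varphi$ has bounded support. Apply Theorem \ref{thm:main}. \qed

\subsection{Proof of Theorem \ref{thm:sharp}}

We use the notation of Subsection \ref{subsec:far}, so that $\beta_\LUD=m/T$ and $\beta_\SF=m/(\sqrt2\,T)$. Take $r$ from Lemma \ref{lem:typical} for $\kappa=\eps/(4C_0)$. W.h.p.\ $V$ is admissible, $\mu_c(S_r;V)\le\kappa$, and the conclusions of Lemmata \ref{lem:gauss}, \ref{lem:sharp}, and \ref{lem:scale} hold. All corruptions below have $b=O(D/T)=o(D)$, so Lemma \ref{lem:scale} applies with $W=V$. Put $M_1=\EE|x_1|$. W.h.p.
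\begin{equation}\label{eq:lengths}
\sum_i|x_i|=(1+o(1))\,nM_1,\qquad \sum_{ij\in E}|x_{ij}|=(1+o(1))\,\frac{nDM_1}{\sqrt2}.
\end{equation}

\subsubsection{Recovery by LUD}
Let $t=\lambda x+z+h$ be a minimizer with its fit, and let $N=N_E(h)$. Then $\lambda\ge1/r$. As in the proofs of Propositions \ref{prop:sep} and \ref{prop:lud},
\[
0\ge F_\LUD(t)-F_\LUD(\lambda x+z)\ge N-N_B(h)-\sum_{ij\in B}|h_{ij}|-2\sum_{ij\in S_r}|h_{ij}| .
\]
By Lemma \ref{lem:sharp}, $N_B(h)=o(N)$ and $\sum_{ij\in B}|h_{ij}|\le b\sum_i|h_i|\le(1-\eps+o(1))N$. The last term is at most $2C_0\kappa N=\eps N/2$ by \eqref{eq:coh}. Hence $N=0$ and $h=0$.

\subsubsection{Recovery by ShapeFit}
Put $b_0=(1-\eps)\beta_\SF D$. By \eqref{eq:nu} and \eqref{eq:lengths}, $L(x)>0$ and $\nu D\le(\sqrt2+o(1))b_0$. In particular $|q_i|=O(D/T)$ in \eqref{eq:SF}.

Let $i$ be far. By \eqref{eq:cone} and Lemma \ref{lem:gauss}(b), $\ip{\sum_{j\sim i}v_{ij}}{e_i}=(1+o(1))D$. Since $\ip{g_{ij}}{u_{ij}}\ge0$, we have $-o(1)\le\ip{g_{ij}}{e_i}\le1$ for near $j$. The other neighbors number $o(D/T)$. Consequently
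\[
-b_0\le\ip{q_i}{e_i}\le\sqrt2\,b_0+o(D/T),
\]
and so $|\ip{q_i}{e_i}|\le(1-\eps+o(1))mD/T$. Split $h_i$ into its radial part and $Q_{x_i}h_i$. With $N=N_E(h)$, Lemma \ref{lem:sharp} and Proposition \ref{prop:rigid} give
\begin{align*}
\sum_i\ip{q_i}{h_i}
&\le(1-\eps+o(1))\frac{mD}T\sum_{i\text{ far}}|h_i|
+O\Bigl(\frac DT\Bigr)\Bigl(\sum_{i\text{ far}}|Q_{x_i}h_i|+\sum_{i\text{ not far}}|h_i|\Bigr)\\
&\le(1-\eps+o(1))N .
\end{align*}
As $N_B(h)=o(N)$, the right side of \eqref{eq:SF} is at least $(\eps-o(1))N$. We conclude as in Theorem \ref{thm:main}(i).

\subsubsection{Failure of LUD}
Let $i$ be the outermost camera. Choose $k=\lfloor(1+\eps)mD/T\rfloor$ of its near neighbors $j$ and set $v_{ij}=-u_{ij}$ for them. Since $k\to\infty$, this corruption has $b=k$.

Suppose that $\lambda x+z$ is a minimizer. Its fit is $(\lambda,z)$, so $\lambda\ge1$ by Lemma \ref{lem:scale}. Move camera $i$ by $-se_i$, with $s>0$ small. An uncorrupted edge to a near camera has $\lambda|x_{ij}|>1$, so its cost becomes $s|P_{ij}e_i|$. The $o(D/T)$ edges to cameras which are not near increase by at most $s$ each. A corrupted edge costs $|(\lambda|x_{ij}|+1)u_{ij}-se_i|$, whose derivative at $s=0$ is $-\ip{u_{ij}}{e_i}=-1+o(1)$. By Lemma \ref{lem:gauss}(d), the right derivative of $F_\LUD$ at $s=0$ is at most
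\[
(1+o(1))\,mD/T-(1-o(1))\,k<0 ,
\]
a contradiction.

\subsubsection{Failure of ShapeFit}
Using a fine grid, choose finitely many bounded sets $U_a\subset\RR^d$ of probabilities $\pi_a>0$ such that all the sets $U_a$ and $-U_a$ are disjoint and
\[
\sum_a\pi_a\dist(U_a,-U_a)\ge(1-\eps/4)M_1 .
\]
W.h.p.\ each of $U_a$ and $-U_a$ contains $(1+o(1))\pi_an$ cameras, and $(1+o(1))\pi_aD$ neighbors of every camera. By K\"onig's edge coloring theorem, the bipartite graph between the cameras in $U_a$ and those in $-U_a$ is a union of $(1+o(1))\pi_aD$ matchings. Put the $k=\lfloor(1+\eps)\beta_\SF D\rfloor$ largest of them into $B$. They contain at least $(1-o(1))k\pi_an$ edges. Doing this for all $a$ gives $b\le k$.

On $B$ choose $v_{ij}\perp u_{ij}$. Then
\[
F_\SF(x)=\sum_{ij\in B}|x_{ij}|\ge(1-\eps/4-o(1))\,knM_1,\qquad 0<L(x)\le\sum_{ij\in E}|x_{ij}| .
\]
By \eqref{eq:lengths},
\[
\nu=\frac{F_\SF(x)}{L(x)}\ge(1-\eps/4-o(1))(1+\eps)\frac mT\ge\Bigl(1+\frac\eps2-o(1)\Bigr)\frac mT .
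\]
The outermost camera $i$ lies in none of the sets $\pm U_a$, so its edges are uncorrupted. Let $t$ be obtained from $x$ by moving this camera by $e_i$. By Lemma \ref{lem:gauss} and \eqref{eq:cone},
\[
F_\SF(t)\le F_\SF(x)+(1+o(1))\frac{mD}T,\qquad L(t)=L(x)+(1+o(1))D .
\]
Thus $F_\SF(t)<\nu L(t)$, and the feasible configuration $t/L(t)$ has value less than $\nu$. Every feasible configuration of the form $\lambda x+z$ has value $\nu$, so none is a minimizer. \qed

\end{document}
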